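\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{On the timelike tube theorem for the Klein-Gordon field: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Strohmaier's theorem that the Klein-Gordon field
generates the same von Neumann algebra in an open set and in its envelope,
on any globally hyperbolic spacetime whose metric is locally analytic in the
time. The original proof quotes the unique continuation theorem of Tataru,
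Robbiano-Zuily and H\"ormander. We prove the required case of that theorem
directly, for distributions, using the Schwarz lemma in place of a Carleman
estimate. A nearest point argument then leads to the envelope, and no tubes
have to be constructed.
\end{abstract}

\section{Introduction}

In Minkowski spacetime the quantum fields in a thin tube around a timelike
segment generate the algebra of the double cone spanned by the segment
(Borchers \cite{Bo}, Araki \cite{Ar}). Strohmaier \cite{St} obtained the
corresponding result for the Klein-Gordon field on globally hyperbolic
spacetimes with a metric locally analytic in the time: in every continuous
quasifree state, an open set $\cO$ and its envelope $\cE(\cO)$ have the same
von Neumann algebra. Strohmaier and Witten \cite{SW1,SW2} later treated fields
which need not be free. They assume a real analytic spacetime and an analytic
state, so their theorem does not contain the earlier one.

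The difficulty lies in continuing the zeros of a solution of the wave equation
across a timelike hypersurface. This can fail when a smooth potential is added
\cite{AB}, even one of Gevrey class in the time \cite{FLL}. For coefficients
analytic in the time it holds by the work of Tataru \cite{T1,T2}, Robbiano and
Zuily \cite{RZ} and H\"ormander \cite{H97}. Their proofs rest on Carleman
estimates with a microlocal weight, under a pseudoconvexity condition (see
\cite{LL1}, and \cite{LL2} for an exposition of the time-independent case).
The proof in \cite{St} quotes this local theorem. It makes it global by
constructing immersed tubes, ruled by timelike curves, which persist when the
central curve is perturbed. It concludes with a density theorem for Fock
representations.

We prove the theorem of \cite{St} in its full generality and replace all three
ingredients. The main point is a direct proof of the local theorem. We multiply
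the solution by an exponential with two complex parameters, integrate over the
time, and maximize a weighted norm of the result. At the maximum, the Schwarz
lemma and an integration by parts give a contradiction unless the norm is
exponentially small. No Carleman estimate, G{\aa}rding inequality or analytic
pseudodifferential calculus is needed. For the global step we look at the point
of the support nearest to a timelike curve, and for the last step the Weyl
relations suffice. A reader who quotes the local theorem, as \cite{St} does,
can skip the proof of Proposition \ref{local}; the other proofs together take
about a page. From the theory of differential equations we quote only two
textbook facts, both valid for smooth coefficients: the wave front set of a
solution is characteristic, and a solution vanishing near a Cauchy surface is
zero.

Several ideas are borrowed. Gaussian transforms in the time were applied to
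this uniqueness problem by Lerner \cite{Le} and Robbiano \cite{Ro}. The
quadratic weight and the closing Phragm\'en-Lindel\"of argument come from
\cite{T1,H97}. The commutator in (\ref{adjoint}) is the one behind the usual
Carleman estimates, although we need only its size and not its sign. The
non-characteristic condition enters through the same identity as in the usual
verification of pseudoconvexity (see \cite[Section 1.2]{LL1}). The study of a
closed set through its normals at nearest points goes back to Bony \cite{Bony}
(see also \cite[Section 8.5]{H}). The connectedness argument in the space of
curves and the Hahn-Banach reduction are those of \cite{St}. To our knowledge
the maximum argument which replaces the Carleman estimate is new. We do not
recover the results of the cited papers on higher order operators or on
stability.

\section{Timelike curves and the envelope}

We first fix the terminology, which is that of \cite{St}, and then prove the
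one geometric lemma we need.

\subsection{Spacetimes and curve-segments}

A spacetime $(M,g)$ is a smooth, connected, oriented and time-oriented
Lorentzian manifold of dimension $n\ge2$. The dual metric is also written $g$.
We shall use repeatedly that
\begin{equation}\label{definite}
 \text{$g$ is definite on the covectors annihilating a given timelike vector.}
\end{equation}
A Cauchy surface is an achronal spacelike hypersurface met by every
inextendible causal curve. A spacetime possessing one is globally hyperbolic.

Let $C(p,q)$ be the space of smooth timelike curve-segments $\gamma:[0,1]\to M$
from $p$ to $q$, up to parametrization. We fix a complete Riemannian metric
$\tilde g$ on $M$ and parametrize all segments with constant $\tilde g$-speed.
Then $C(p,q)$ is a metric space in which $\gamma_j\to\gamma$ means that
$\dot\gamma_j\to\dot\gamma$ uniformly as maps into $TM$. We write
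$C_0(p,q,\gamma)$ for the connected component containing $\gamma$, and
$I_0(p,q,\gamma)$ for the union of the sets $\tilde\gamma((0,1))$ with
$\tilde\gamma\in C_0(p,q,\gamma)$.

\subsection{The envelope}

The envelope $\cE(\cO)$ of an open set $\cO\subset M$ is the intersection of
all sets $A\supset\cO$ which satisfy two conditions:
\begin{enumerate}
 \item If $A$ contains a Cauchy surface of a globally hyperbolic open set
       $\mathcal U\subset M$, then $\mathcal U\subset A$.
 \item If $A$ contains a segment $\gamma\in C(p,q)$, endpoints included, then
       $I_0(p,q,\gamma)\subset A$.
\end{enumerate}

\subsection{Closed sets with null conormals}

Let $Z\subset M$ be closed and $y\in Z$. We call $\nu\in T_y^*M$ a
\emph{conormal} of $Z$ if $\nu=d\varphi(y)$ for a smooth real function
$\varphi$, defined near $y$, whose restriction to $Z$ has a local minimum
at $y$.

\begin{lem}\label{nearest}
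 Suppose that $g(\nu,\nu)=0$ for every conormal $\nu$ of the closed set $Z$.
 If $\gamma\in C(p,q)$ does not meet $Z$, then no segment in $C_0(p,q,\gamma)$
 meets $Z$.
\end{lem}

\begin{proof}
 The segments missing $Z$ form an open subset of $C(p,q)$, and it suffices to
 show that this subset is closed. Suppose that $\gamma_j\to\tilde\gamma$, where
 $\tilde\gamma$ meets $Z$ and the $\gamma_j$ do not. Choose a shortest
 $\tilde g$-geodesic from $\gamma_j([0,1])$ to $Z$. Let it start at
 $\gamma_j(s_j)$ with unit velocity $v_j$ and end at $y_j\in Z$ with velocity
 $v_j'$. Its length is positive and tends to zero. Along a subsequence,
 therefore, $s_j\to s$, and $v_j$ and $v_j'$ tend to the same unit vector $v$
 at $\tilde\gamma(s)\in Z$. As $p,q\notin Z$, we have $0<s<1$.

 For large $j$ the first variation formula gives
 $\tilde g(v_j,\dot\gamma_j(s_j))=0$. Moreover the distance from
 $\gamma_j(s_j)$ is then smooth near $y_j$ and is minimal on $Z$ at $y_j$. Its
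 differential $\tilde g(v_j',\cdot)$ is thus a conormal, and so it is null. In
 the limit, $\tilde g(v,\cdot)$ is a non-zero null covector annihilating the
 timelike tangent of $\tilde\gamma$ at $s$. This contradicts (\ref{definite}).
\end{proof}

\section{Unique continuation into the envelope}

Let $(M,g)$ be any spacetime, and let
\[
 P=\square_g+X+V
\]
with a smooth vector field $X$ and a smooth function $V$.

\begin{definition}
 A family of smooth tensors is locally analytic in the time if every point is
 the origin of a chart $y=(t,x)\in\R\times\R^{n-1}$ in which $\partial_t$ is
 timelike and in which, for some $r>0$, all components extend to smooth
 functions\footnote{Bounded extensions are automatically smooth for smaller
 $r$. Their $l$-th differences in $x$ with step $\epsilon$ are $O(\epsilon^l)$
 for real $t$ and $O(1)$ for complex $t$. By the two-constants theorem they are
 $O(\epsilon^{\vartheta l})$ on a smaller disc, with $\vartheta>0$ independent
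 of $l$. This bounds every H\"older norm in $x$.} on
 $\{(t,x)\in\C\times\R^{n-1}:|t|<r,\ |x|<r\}$, holomorphic in $t$.
\end{definition}

The next statement is the case of the theorem of Tataru, Robbiano-Zuily and
H\"ormander which is quoted in \cite{St}.

\begin{pro}\label{local}
 Let $(g,X,V)$ be locally analytic in the time. If $\psi\in\mathcal D'(M)$ and
 $P\psi=0$, then $g(\nu,\nu)=0$ for every conormal $\nu$ of $\supp\psi$.
\end{pro}

\begin{proof}
 Suppose that $\nu$ is a conormal with $g(\nu,\nu)\neq0$, and use a chart as in
 the definition, centred at its base point. We shall show that
 $0\notin\supp\psi$, which is absurd. After a dilation, the extended
 coefficients of $P$ are defined near $\{|t|\le2,\ |x|\le2\}$. By Taylor's
 formula there is a $K$ such that
 \[
  \phi(y):=\nu\cdot y+K|y|^2\ \ge\ |y|^2
  \qquad\text{for } y\in\supp\psi,\ |y|<\delta,
 \]
 whenever $\delta\in(0,\frac1{16})$ is small enough. Take
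 $\chi\in C_0^\infty(\{|y|<\delta\})$ equal to $1$ near $0$, and put
 $u=\chi\psi$ and $f=Pu$. Then $\supp f\subset\supp u\cap\{|y|>d\}$ for some
 $d>0$.

 Below, $C$ denotes constants depending only on $P$ and $\phi$, and in
 particular \emph{not on $\delta$}. The parameter $h>0$ is always small, with a
 threshold which may depend on $\delta$ and $u$. We write $\|\cdot\|$ and
 $\langle\cdot,\cdot\rangle$ for the norm and the scalar product (linear in the
 first entry) of $L^2(\R^{n-1})$, and
 $\|w\|_h^2=\sum_{|k|\le2}\|(h\partial_x)^kw\|^2$.

 \medskip\noindent
 \emph{Step 1: Integration over the time.}
 For a compactly supported distribution $v$, let $\int v\,dt$ be its
 push-forward under $(t,x)\mapsto x$, which has Fourier transform
 $\hat v(0,\xi)$. Since $P\psi=0$, the wave front set of $\psi$ consists of
 null covectors \cite[Theorem 8.3.1]{H}. By (\ref{definite}) none of them
 annihilates $\partial_t$. Hence, if $b$ is smooth on an open set
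 $U\supset\supp u$, then $\widehat{bu}(0,\xi)$ decreases rapidly, and
 $\int bu\,dt\in C_0^\infty(\{|x|<\delta\})$. By the closed graph theorem
 \begin{equation}\label{cont}
  C^\infty(U)\to H^2(\R^{n-1}),\quad b\mapsto\int bu\,dt,
  \quad\text{is continuous.}
 \end{equation}
 The same holds with $f$ in place of $u$.

 For $\beta\in\C$ let
 \[
  \rho(\beta)=\max_{z\in\C,\,|z|\le\delta}\big(2\re(\beta z)-|z|^2\big)=
  \begin{cases}|\beta|^2,&|\beta|\le\delta,\\
  2\delta|\beta|-\delta^2,&|\beta|\ge\delta.\end{cases}
 \]
 This function is at most $|\beta|^2$ and has Lipschitz constant $2\delta$, so
 \begin{equation}\label{rho}
  \rho(\beta+z)\le\rho(\beta)+2\re(\bar\beta z)+\min(|z|^2,4\delta|z|)
  \qquad(|\beta|\le\delta,\ z\in\C).
 \end{equation}
 For $\alpha,\beta\in\C$ with $|\alpha|\le\delta$ we put
 $\Psi=\delta^4|\alpha|^2+\rho(\beta)$ and
 \[
  E_{\alpha,\beta}=e^{(\beta t-(1+\alpha)\phi)/h},\qquad
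  N_u(\alpha,\beta)=e^{-\Psi/h}\Big\|\int E_{\alpha,\beta}\,u\,dt\Big\|_h ,
 \]
 and we define $N_f$ in the same way.

 Let $\epsilon>0$ and $U=\{|y|<\delta,\ \phi>|y|^2-\epsilon\}$. On $U$ we have
 $2|\beta t|\le t^2+\rho(\beta)$, and therefore
 \[
  e^{-\Psi/h}|E_{\alpha,\beta}|\le e^{(2\epsilon-|y|^2/4-\Psi/2)/h}.
 \]
 Finitely many derivatives in $y$ cost a power of $(1+|\beta|)/h$. For small
 $h$ this factor and the constant from (\ref{cont}) are absorbed by
 $e^{(\epsilon+\Psi/4)/h}$, uniformly in $\alpha$ and $\beta$. Using $U$ for
 $u$ and $U\cap\{|y|>d\}$ for $f$, we get
 $N_u\le e^{(3\epsilon-\Psi/4)/h}$ and $N_f\le e^{(3\epsilon-d^2/4)/h}$.
 In particular $N_u\to0$ as $\beta\to\infty$. Fixing a small $\epsilon$, we
 find $c>0$ such that for small $h$
 \begin{equation}\label{apriori}
  N_f\le e^{-c/h}\ \text{ everywhere},\qquad
  N_u\le e^{-c/h}\ \text{ if } |\alpha|\ge\delta/2 \text{ or } |\beta|\ge\delta.
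 \end{equation}
 In Steps 2 to 4 we show that, if $\delta$ was chosen small enough, then
 \begin{equation}\label{claim}
  N_u\le e^{-c/h}\ \text{ everywhere, for all small } h.
 \end{equation}

 \medskip\noindent
 \emph{Step 2: The maximum.}
 Suppose that (\ref{claim}) fails for a small $h$. By (\ref{apriori}), $N_u$
 attains its maximum at a point with $|\alpha_0|<\delta/2$ and
 $|\beta_0|<\delta$, and this maximum also bounds $N_f$. Put
 $t_0=2\bar\beta_0$. For $a,\zeta\in\C$ with $|a|\le\sqrt h/\delta^2$, so that
 $|a|\le\delta/2$, define
 \[
  F_a=\frac{e^{-2\delta^4\bar\alpha_0a/h}\,E_{\alpha_0+a,\beta_0}}
           {\|\int E_{\alpha_0,\beta_0}u\,dt\|_h},\qquad
  G(a,\zeta)=\int e^{\zeta(t-t_0)}F_au\,dt,\qquad w_a=G(a,0).
 \]
 By (\ref{cont}), $G$ is holomorphic with values in $H^2$. The factors
 $e^{-2\delta^4\bar\alpha_0a/h}$ and $e^{-\zeta t_0}$ cancel the linear part of
 $\Psi/h$ at the maximum. Thus the inequality
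 $N_u(\alpha_0+a,\beta_0+h\zeta)\le N_u(\alpha_0,\beta_0)$, together with
 (\ref{rho}) and $\delta^4|a|^2\le h$, gives
 \begin{equation}\label{G}
  \|G(a,\zeta)\|_h\le\exp\big(1+\min(h|\zeta|^2,4\delta|\zeta|)\big).
 \end{equation}
 Likewise $\|\int F_af\,dt\|\le e$. From (\ref{G}) and the Schwarz lemma in $a$
 we obtain
 \begin{equation}\label{slow}
  \|w_0\|_h=1,\qquad\|w_a\|_h\le e,\qquad
  \|w_a-w_0\|_h\le4\delta^2|a|/\sqrt h.
 \end{equation}
 We also have $\|G(a,\zeta)-w_a\|_h\le C\sqrt h\,|\zeta|e^{|\zeta|/4}$. This
 follows from the Schwarz lemma in $\zeta$ if $\sqrt h|\zeta|\le1$, and
 directly from (\ref{G}) otherwise. Cauchy's inequality on the circle
 $|\zeta|=4j$ now bounds the moments $G_j=\int(t-t_0)^jF_au\,dt$, which are the
 $\zeta$-derivatives of $G$ at $\zeta=0$:
 \begin{equation}\label{moments}
  \sum_{j\ge1}\|G_j\|_h\le C\sqrt h\sum_{j\ge1}j\,(e/4)^j\le C\sqrt h.
 \end{equation}

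 \medskip\noindent
 \emph{Step 3: Freezing the time.}
 Conjugation by $F_a$ replaces $h\partial_y$ by $h\partial_y+\theta$, where
 $\theta=(1+\alpha_0+a)\,d\phi-\beta_0\,dt$. Moving every $\partial_t$ to the
 left, we can write
 \begin{equation}\label{conj}
  h^2F_aPF_a^{-1}=\partial_t\circ D+\sum_{|k|\le2}q_k(t,x)(h\partial_x)^k
 \end{equation}
 with a differential operator $D$. Each $q_k$ is a polynomial in
 $\alpha_0+a$, $\beta_0$ and $h$. Its coefficients are determined by $P$ and
 $\phi$, and they are smooth near $\{|t|\le2,\ |x|\le2\}$ and holomorphic in
 $t$. Setting $h=0$ in these polynomials gives
 \begin{equation}\label{symbol}
  \sum_k q_k\,\xi^k=g(\xi+\theta,\xi+\theta),\qquad \xi=\sum_i\xi_i\,dx^i .
 \end{equation}
 Let $Q_a=\sum_kq_k(t_0,x)(h\partial_x)^k$, an operator in $x$ alone.

 Expand $q_k=\sum_jq_{kj}(x)(t-t_0)^j$. This is the only use of analyticity.
 Cauchy's inequality gives $|q_{kj}|\le C$, and the series converges with all
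 derivatives near $\supp u$, where $|t-t_0|<3\delta$. Apply (\ref{conj}) to
 $F_au$ and integrate over $t$. The first term on the right drops out, leaving
 \[
  h^2\int F_af\,dt=Q_aw_a+\sum_{j\ge1}\sum_{|k|\le2}q_{kj}\,(h\partial_x)^kG_j .
 \]
 The left side has norm at most $eh^2$, so (\ref{moments}) yields
 \begin{equation}\label{null}
  \|Q_aw_a\|\le C\sqrt h\qquad(|a|\le\sqrt h/\delta^2).
 \end{equation}

 \medskip\noindent
 \emph{Step 4: Comparing two values of $a$.}
 By the Leibniz rule, the commutator of $Q_0$ with its formal adjoint has the
 form $h\sum_{|k|\le3}r_k(x)(h\partial_x)^k$, where the $r_k$ and their first
 derivatives are bounded by $C$. One integration by parts and (\ref{null}) give
 \begin{equation}\label{adjoint}
  \|Q_0^*w_0\|^2=\|Q_0w_0\|^2+\langle[Q_0,Q_0^*]w_0,w_0\rangle\le Ch.
 \end{equation}
 Now take $a=\sqrt h/\delta$ and put $B=(Q_a-Q_0)/a$. By (\ref{slow}),
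 (\ref{null}) and (\ref{adjoint}),
 \begin{equation}\label{orth}
  |\langle Bw_a,w_0\rangle|
  =a^{-1}\big|\langle Q_aw_a,w_0\rangle-\langle w_a,Q_0^*w_0\rangle\big|
  \le C\delta .
 \end{equation}
 Let $g_0$ be the dual metric at the origin. The numbers $t_0$, $\alpha_0$,
 $\beta_0$, $a$ and $h$ all have modulus at most $2\delta$. So by
 (\ref{symbol}), for $|x|\le\delta$ the coefficients of $(h\partial_x)^k$ in
 $Q_0$ and $B$ differ by at most $C\delta$ from those in the constant
 coefficient operators
 \[
  \tilde Q=g_0(h\partial_x+\nu,h\partial_x+\nu),\qquad
  \tilde B=2g_0(\nu,h\partial_x)+2g_0(\nu,\nu).
 \]
 Moreover $\|w_a-w_0\|_h\le4\delta$ by (\ref{slow}). Hence (\ref{orth}) implies
 $|\langle\tilde Bw_0,w_0\rangle|\le C\delta$. The first term of $\tilde B$ is
 skew-symmetric, so
 $\re\langle\tilde Bw_0,w_0\rangle=2g_0(\nu,\nu)\|w_0\|^2$. Since
 $g_0(\nu,\nu)\ne0$, we conclude that $\|w_0\|\le C\sqrt\delta$.

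 On the other hand (\ref{definite}) shows that
 $1+|\xi|^2\le C(|g_0(i\xi+\nu,i\xi+\nu)|+1)$ for $\xi\in\R^{n-1}$. By
 Plancherel's theorem and (\ref{null}),
 \[
  1=\|w_0\|_h\le C\big(\|\tilde Qw_0\|+\|w_0\|\big)
  \le C\big(\sqrt h+\delta+\sqrt\delta\big)\le C\sqrt\delta .
 \]
 As $C$ does not depend on $\delta$, this is false for small $\delta$. We fix
 such a $\delta$, and (\ref{claim}) is proved.

 \medskip\noindent
 \emph{Step 5: Back to the support.}
 Fix $(\tau,\xi)\in\R\times\R^{n-1}$. Let $T$ be the push-forward of
 $e^{i(\tau t+\xi\cdot x)}u$ under $\phi$, a compactly supported distribution
 on $\R$. Its Laplace transform
 \[
  L(\lambda)=u\big(e^{i(\tau t+\xi\cdot x)-\lambda\phi}\big)
 \]
 is entire of exponential type and polynomially bounded on the imaginary axis.
 By (\ref{claim}) with $\alpha=0$, $\beta=ih\tau$ and $h=1/\lambda$, the
 function $e^{c\lambda}L(\lambda)$ is bounded on the positive real axis. For
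 large $l$ the Phragm\'en-Lindel\"of theorem, applied in the two quadrants,
 shows that $(1+\lambda)^{-l}e^{c\lambda}L(\lambda)$ is bounded for
 $\re\lambda\ge0$. By the Paley-Wiener-Schwartz theorem
 \cite[Theorem 7.3.1]{H}, $\supp T\subset[c,\infty)$. Since $(\tau,\xi)$ was
 arbitrary, the Fourier transform of $b(\phi)u$ vanishes for every
 $b\in C_0^\infty((-\infty,c))$. Thus $u=0$ on $\{\phi<c\}$, and $\psi$
 vanishes near $0$.
\end{proof}

We can now deduce Theorem 3.2 of \cite{St}.

\begin{theorem}\label{vanish}
 Let $(g,X,V)$ be locally analytic in the time, and let
 $\psi\in\mathcal D'(M)$ satisfy $P\psi=0$. If $\supp\psi$ is disjoint from an
 open set $\cO$, then it is disjoint from $\cE(\cO)$.
\end{theorem}

\begin{proof}
 We check the two conditions defining the envelope for
 $A=M\setminus\supp\psi$. The second holds by Proposition \ref{local} and
 Lemma \ref{nearest}. The first is ordinary uniqueness in the Cauchy problem.
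 Indeed, on a globally hyperbolic spacetime $\mathcal U$ a distributional
 solution with past compact or future compact support is zero
 \cite[Theorem 3.1.1]{BGP}. If $\psi$ vanishes near a Cauchy surface of
 $\mathcal U$, its parts in the future and in the past of that surface are
 solutions of this kind.
\end{proof}

\section{The real scalar field and its quasifree states}

Now let $M$ be globally hyperbolic, with scalar curvature $R$, and let
$P=\square_g+m^2+\kappa R$ with $m\ge0$ and $\kappa\in\R$. We recall the
construction of the field \cite{Di} in the notation of \cite{St}. Let $\Delta$
be the difference of the two causal fundamental solutions of $P$, and let
$\eta$ be the quotient map from $C_0^\infty(M,\R)$ onto
$\cW=C_0^\infty(M,\R)/\ker\Delta$. Then $\eta(Pf)=0$ for all test functions
$f$, and
\[
 \sigma(\eta f_1,\eta f_2)=\int_Mf_1\,\Delta f_2\;d\mathrm{vol}_g
\]
is a symplectic form on $\cW$. The field algebra $\cF$ is the $C^*$-algebra
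generated by unitaries $W(v)$, $v\in\cW$, subject to the Weyl relations
\[
 W(v)^*=W(-v),\qquad W(v)W(v')=e^{-i\sigma(v,v')/2}\,W(v+v').
\]
For $A\subset M$, the $W(\eta f)$ with $\supp f\subset A$ generate a
$C^*$-subalgebra $\cF(A)$.

\begin{definition}
 A state $\omega$ on $\cF$ is quasifree if $\omega(W(v))=e^{-\mu(v,v)/2}$ for a
 real scalar product $\mu$ on $\cW$ with
 $\sigma(v,v')^2\le4\mu(v,v)\mu(v',v')$. It is continuous if in addition
 \[
  \omega_2(f_1\otimes f_2)=\mu(\eta f_1,\eta f_2)+\tfrac i2\sigma(\eta f_1,\eta f_2)
 \]
 defines a distribution on $M\times M$.
\end{definition}

If $(\pi,\mathcal H,\Omega)$ is the GNS-triple of such a state, the local von
Neumann algebras are $\hat\cF(A)=\pi(\cF(A))''$.

\section{The algebra of the envelope}

The following is the main theorem of \cite{St} (Theorem 5.1 there).

\begin{theorem}
 Consider the real scalar field of mass $m\ge0$ and coupling $\kappa$ on a
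 globally hyperbolic spacetime $M$ whose metric is locally analytic in the
 time. In the representation of any continuous quasifree state,
 \[
  \hat\cF(\cO)=\hat\cF(\cE(\cO))\qquad\text{for every open set }\cO\subset M.
 \]
\end{theorem}

\begin{proof}
 Let $f\in C_0^\infty(M,\R)$ be supported in $\cE(\cO)$. We must show that
 $\pi(W(\eta f))\in\hat\cF(\cO)$.

 Let $\ell$ be a $\mu$-continuous linear form on $\cW$ which vanishes on
 $\cW_0=\eta(C_0^\infty(\cO,\R))$, and put $\psi=\ell\circ\eta$. For real test
 functions $b$ we have $\psi(b)^2\le\|\ell\|^2\omega_2(b\otimes b)$, so $\psi$
 is a distribution. It vanishes in $\cO$, and $P\psi=0$ because $P$ is formally
 self-adjoint and $\eta\circ P=0$. The scalar curvature is analytic in the time
 in the same charts as the metric. Theorem \ref{vanish} therefore gives
 $\ell(\eta f)=0$. By the Hahn-Banach theorem, $\eta f$ is the $\mu$-limit of a
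 sequence $v_j\in\cW_0$.

 The Weyl relations show that for $v',v''\in\cW$
 \[
  \omega\big(W(v')W(v)W(v'')\big)
  =e^{-i(\sigma(v',v)+\sigma(v'+v,v''))/2}\,e^{-\mu(v'+v+v'',\,v'+v+v'')/2}.
 \]
 This is $\mu$-continuous in $v$, since $\mu$ dominates $\sigma$. These numbers
 are the matrix elements of the unitary $\pi(W(v))$ on a total set of vectors.
 Hence $\pi(W(v_j))\to\pi(W(\eta f))$ weakly, and the limit lies in the weakly
 closed algebra $\hat\cF(\cO)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} S.~Alinhac and M.~S.~Baouendi, A non uniqueness result for
operators of principal type, \emph{Math. Z.} 220 (1995), 561--568.

\bibitem{Ar} H.~Araki, A generalization of Borchers theorem,
\emph{Helv. Phys. Acta} 36 (1963), 132--139.

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

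\bibitem{Bony} J.-M.~Bony, Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{Bo} H.~J.~Borchers, \"Uber die Vollst\"andigkeit lorentzinvarianter
Felder in einer zeitartigen R\"ohre, \emph{Nuovo Cimento} 19 (1961), 787--793.

\bibitem{Di} J.~Dimock, Algebras of local observables on a manifold,
\emph{Commun. Math. Phys.} 77 (1980), 219--228.

\bibitem{FLL} S.~Filippas, C.~Laurent and M.~L\'eautaud, Invisible solutions
for Schr\"odinger and wave equations II. Geometric control, arXiv:2612.30996.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{H97} L.~H\"ormander, On the uniqueness of the Cauchy problem under
partial analyticity assumptions, in \emph{Geometrical Optics and Related
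Topics}, Birkh\"auser, 1997, 179--219.

\bibitem{LL1} C.~Laurent and M.~L\'eautaud, Quantitative unique continuation
for operators with partially analytic coefficients. Application to approximate
control for waves, \emph{J. Eur. Math. Soc.} 21 (2019), 957--1069,
arXiv:1506.04254.

\bibitem{LL2} C.~Laurent and M.~L\'eautaud, Lectures on unique continuation for
waves, arXiv:2307.02155.

\bibitem{Le} N.~Lerner, Uniqueness for an ill-posed problem,
\emph{J. Differential Equations} 71 (1988), 255--260.

\bibitem{Ro} L.~Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des
solutions des probl\`emes hyperboliques, \emph{Comm. Partial Differential
Equations} 16 (1991), 789--800.

\bibitem{RZ} L.~Robbiano and C.~Zuily, Uniqueness in the Cauchy problem for
operators with partially holomorphic coefficients, \emph{Invent. Math.} 131
(1998), 493--539.

\bibitem{St} A.~Strohmaier, On the local structure of the Klein-Gordon field on
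curved spacetimes, \emph{Lett. Math. Phys.} 54 (2000), 249--261.

\bibitem{SW1} A.~Strohmaier and E.~Witten, Analytic states in quantum field
theory on curved spacetimes, arXiv:2302.02709.

\bibitem{SW2} A.~Strohmaier and E.~Witten, The timelike tube theorem in curved
spacetime, arXiv:2303.16380.

\bibitem{T1} D.~Tataru, Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential
Equations} 20 (1995), 855--884.

\bibitem{T2} D.~Tataru, Unique continuation for operators with partially
analytic coefficients, \emph{J. Math. Pures Appl.} 78 (1999), 505--521.

\end{thebibliography}

\end{document}
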